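\documentclass[10pt,leqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\title{Failure of the ergodic hypothesis for gases of no-slip discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth hard discs on a torus form an ergodic system; this is the Boltzmann--Sinai hypothesis, proved by Sim\'anyi. We show that the hypothesis fails for discs that exchange spin by the \emph{no-slip} (or \emph{rough}) collision law, even when the discs are identical, arbitrarily numerous and arbitrarily dilute.

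Let $N$ be a sufficiently large even number not divisible by $5$. For all but finitely many values of the moment of inertia, and for an interval of radii, we prove that: (i) the gas of $N$ no-slip discs on a flat torus has a family of elliptic periodic orbits in which all the discs take part; (ii) the normal frequencies of this family satisfy no linear relation; (iii) quasi-periodic motions fill a set of positive Liouville measure, so that the gas is not ergodic. As $N\to\infty$, the packing fraction of these gases can be made to approach any number in $[0,\pi/4]$.
\end{abstract}

\section{Introduction and main results}

The hard discs of ergodic theory are smooth, and their spin plays no role. For them Sinai's form of Boltzmann's hypothesis is a theorem: on a flat torus the system is ergodic once the trivial integrals are fixed \cite{Si}. Under natural physical requirements there is exactly one other conservative collision law for discs \cite{BG,CF}. It is the no-slip law, whose three-dimensional version was introduced in kinetic theory by Bryan and Pidduck \cite{Pi} so that molecules could share their energy between translation and rotation. This paper asks whether the ergodic hypothesis holds for that law.

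The rigorous results known to us concern one or two discs. Wojtkowski \cite{W} found linearly stable periodic orbits of two no-slip discs on a torus. Cox, Feres and Zhang \cite{CFZ} proved that no-slip billiards in polygons are not ergodic, found linearly stable period-$2$ orbits in many curved tables, and pointed to reversible KAM theory as the missing step; see also \cite{ACW}. For many discs there are numerical studies of the Lyapunov spectrum \cite{MP}. The known stable orbits use the fact that two discs on a torus reduce to one disc and a fixed scatterer, and they have no evident analogue in a gas, where nothing is fixed.

We consider $N$ identical discs of unit mass, radius $r$ and moment of inertia $\gamma^2r^2$, where $0<\gamma\le1$. We fix the energy, set the total momentum to zero, ignore the orientations of the discs, and identify configurations that differ by a translation. The resulting phase space has dimension $5N-5$. Call $N$ \emph{admissible} if it is even, is not divisible by $5$, and there is an integer $h$ with
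\begin{equation}\label{adm}
N/4<h<N/3,\qquad \gcd(h,3N)=1,\qquad h\not\equiv N \pmod 3 .
\end{equation}
For example, $16$, $18$, $24$ and $26$ are admissible. So is every sufficiently large even $N$ not divisible by $5$, since the prime number theorem for progressions modulo $3$ provides a prime $h$ satisfying \eqref{adm}.

\begin{theorem}\label{main}
Let $N$ be admissible. For all but finitely many $\gamma\in(0,1]$ there is $\eps_0>0$ with the following property. Take a flat torus of area $S$ having a simple closed geodesic of length $\ell$ with $4\ell^2\le NS$, and a radius
\[
\frac{\ell}{N(1+\eps_0)}<r<\frac{\ell}{N}.
\]
Then the gas of $N$ identical no-slip discs on this torus has an elliptic periodic orbit, every neighborhood of which contains a set of positive Liouville measure made of quasi-periodic invariant tori of dimension $(5N-6)/2$. In particular, the gas is not ergodic.
\end{theorem}

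On the unit square torus one may take $\ell=1$. Then $Nr\approx1$, which is the Boltzmann--Grad scaling, and the packing fraction is about $\pi/N$. Longer geodesics give positive densities.

\begin{corollary}\label{density}
Fix a flat torus and $\rho\in[0,\pi/4]$. For all $\gamma$ outside a countable set there is a sequence of non-ergodic gases of identical no-slip discs on this torus whose number of discs tends to infinity and whose packing fraction tends to $\rho$.
\end{corollary}

Since the tori have large codimension, ergodicity cannot be restored by fixing a few more integrals. We stress what is not proved. We do not treat odd $N$, multiples of $5$, or the limit $r\to0$ with $N$ fixed. We also do not determine the finite exceptional set, so the theorem does not decide a value of $\gamma$ named in advance, such as that of the uniform disc.

The stable motion is a band of two rows of discs, wound around the closed geodesic and surrounded by empty space. Smooth collisions would push the rows apart. Here the tangential impulses cancel that push. Section \ref{sec:background} recalls the collision law and sets up coordinates for the band. Section \ref{sec:waves} constructs explicit periodic orbits in the form of travelling waves, and Section \ref{sec:symmetry} describes their reversing symmetry. In Section \ref{sec:differential} the characteristic polynomial of the return map is reduced to a determinant of order three, whatever the value of $N$.

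The main difficulty is the nondegeneracy condition of KAM theory, which here involves $(5N-8)/2$ frequencies. We verify it without computing a normal form. Section \ref{sec:flat} analyzes the spectrum when the curvature of the discs is neglected. Section \ref{sec:curvature} shows that, with curvature, analytic continuation in the parameters permutes all the nontrivial eigenvalues transitively, and that one loop changes the sign of a single frequency. This excludes every linear relation. Section \ref{sec:tori} then applies a theorem of Sevryuk \cite{Se}.

The use of reversible KAM theory for no-slip systems was proposed in \cite{W,CFZ}. Checking nondegeneracy on the linear frequencies alone, by analytic continuation, follows the approach of Herman and F\'ejoz to the planetary problem \cite{Fe}. Symmetry was used to compute the (hyperbolic) spectrum of a periodic orbit of many smooth discs in \cite{TDM}. KAM-stable motions of many particles with soft repulsive potentials are constructed, by a different mechanism, in \cite{RT}.

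\section{Background on no-slip collisions}\label{sec:background}

Write $v$ for the velocity of the center of a disc and $u$ for $r$ times its angular velocity. Its energy is $(|v|^2+\gamma^2u^2)/2$. We use the parameter
\[
\sigma=\frac1{1+\gamma^2}\in[\tfrac12,1).
\]
Suppose that discs $L$ and $R$ collide. Let $\nu$ be the unit vector from the center of $L$ to that of $R$, and let $\tau$ be $\nu$ turned through $+\pi/2$. The \emph{slip} is $s=(v_R-v_L)\cdot\tau-u_L-u_R$. With $\varrho=u_L+u_R+\sigma s$, the no-slip law \cite{BG,CF} is
\begin{equation}\label{law}
v_R^+=v_L+\varrho\tau,\qquad v_L^+=v_R-\varrho\tau,\qquad u_L^+=u_L+\sigma s,\qquad u_R^+=u_R+\sigma s .
\end{equation}
An equivalent description is the following. Disc $R$ receives an impulse $J$, disc $L$ receives $-J$, both $u_L$ and $u_R$ change by $-J\cdot\tau/\gamma^2$, and
\begin{equation}\label{mean}
\bar v_R-\bar v_L=(\bar u_L+\bar u_R)\,\tau ,
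\end{equation}
where a bar denotes the average of the values before and after the collision. Notice that $\varrho=\bar u_L+\bar u_R$. The law is an involution, is orthogonal for the energy, and reverses the normal relative velocity. Hence the flow is time reversible and preserves the Liouville measure.

Until Section \ref{sec:tori} the discs move on the cylinder $(\R/\ell\Z)\times\R$. We put $r=\ell/(N(1+\eps))$ and choose the unit of length so that the diameter is $1/\eps$. Thus $\eps$ measures the curvature of the discs. Disc $j\in\Z/N\Z$ is described by coordinates $(\xi_j,\eta_j,x_j,y_j,u_j)$. Its center is at
\[
\Big(\frac j2\Big(1+\frac1\eps\Big)+\xi_j,\ (-1)^j\Big(\frac{\sqrt3}{4\eps}+\eta_j\Big)\Big),
\]
its velocity is $(x_j,(-1)^jy_j)$, and its spin is $(-1)^ju_j$. If the displacements are bounded and $\eps$ is small, disc $j$ can only meet discs $j\pm1$ and $j\pm2$.

We let $L=j$ and $R=j+1$ or $j+2$, and describe the collision in the frame of $L$, that is, after a reflection if $j$ is odd. The vector joining the centers is $\nu_0/\eps+\Delta$, with
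\[
\begin{array}{l|c|c|c}
 &\nu_0&\Delta&\text{velocity and spin of }R\\ \hline
\text{\emph{rail}: }R=j+2&(1,0)&(1+\xi_R-\xi_L,\ \eta_R-\eta_L)&(x_R,y_R),\ u_R\\
\text{\emph{diagonal}: }R=j+1&(\frac12,-\frac{\sqrt3}2)&(\frac12+\xi_R-\xi_L,\ -\eta_R-\eta_L)&(x_R,-y_R),\ -u_R
\end{array}
\]
Two discs collide when their \emph{gap} $\nu_0\cdot\Delta+\eps|\Delta|^2/2$ vanishes, and then $\nu=\nu_0+\eps\Delta$. These formulas remain meaningful at $\eps=0$, which we call the \emph{flat limit}.

\section{Travelling waves}\label{sec:waves}

Fix $h$ as in \eqref{adm} and set
\[
e=N-3h,\qquad a=2h-e=5h-N,\qquad b=h+2e=2N-5h .
\]
Then $0<e<h$ and $a+b=N$. The integers $h,e,a,b$ are odd, and
\begin{equation}\label{arith}
\gcd(h,e)=\gcd(a,b)=\gcd(h,Nab)=1,\qquad 5\nmid Nab,\qquad 3\nmid hb .
\end{equation}
Choose a non-integer $m\in(e/3,e/2)$ and put $p=(h-m)/2$, $q=p+e$, $n=h-e+m$. These numbers satisfy
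\begin{equation}\label{durations}
m+2p=h,\quad n+2p=a,\quad m+2q=b,\qquad m<n,\quad m<q,\quad p<q,\quad p<n<2p .
\end{equation}

We look for a motion of period $N$ in which disc $j$ repeats the motion of disc $0$ with delay $jh$. We call $t-jh$ the \emph{phase} of disc $j$ at time $t$. There will be three types of collision: types $1$ and $3$ are rail collisions and type $2$ is diagonal. The symbol $1R$ means ``a collision of type $1$, in the role of $R$''. Each disc runs through the following six arcs, the first of which is centered at phase $0$.
\[
\begin{array}{c|cccccc}
\text{arc}&1&2&3&4&5&6\\ \hline
\text{from, to}&3L,1R&1R,2L&2L,3R&3R,1L&1L,2R&2R,3L\\
\text{duration}&m&p&q&n&q&p\\
(x+V,\,y)&(0,0)&(A,B)&(C,B)&(A+C,0)&(C,-B)&(A,-B)\\
u&U_1&U_2&U_3&U_4&U_3&U_2
\end{array}
\]
Here $V=(aA+(n+2q)C)/N$, so that $x$ has mean zero. As functions of the phase, $\xi$ is taken to be odd and $\eta$ is even. The collisions $1R$, $2L$, $3R$ occur at the phases
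\[
t_1=m/2,\qquad t_2=h/2,\qquad t_3=h/2+q,
\]
and $3L$, $2R$, $1L$ occur at the opposite phases. Since $2t_2=h$ and $t_1+t_3=h+e=N-2h$, the two partners of each collision reach it at the same time.

The number $B$ is a free parameter, and we now solve for the others. At a collision of type $1$ we have $\Delta=(1+\xi(t_1)+\xi(t_3),\,-B(p+q))$. Write the normal as $(\cos\alpha,\sin\alpha)$. The contact conditions are
\begin{equation}\label{contact}
\sin\alpha=-\eps B(p+q),\qquad 1+pA+qC-(h+e)V=(\cos\alpha-1)/\eps .
\end{equation}
The impulse is $(A,B)$ and $\bar v_R-\bar v_L=(-C,B)$. Writing $\tau_k$ for the tangent at type $k$, the collision law becomes
\begin{equation}\label{spins}
C=B\tan\alpha,\qquad U_1+U_2+U_3+U_4=\frac{2B}{\cos\alpha},\qquad U_2-U_1=U_3-U_4=-\frac{(A,B)\cdot\tau_1}{\gamma^2}.
\end{equation}
Type $3$ is the mirror image of type $1$ and gives the same equations. At type $2$ the contact condition for $\Delta=(\frac12-2\xi(t_2),\,-2\eta(t_2))$ determines $\eta(t_2)$. The impulse is $(A-C,0)$, both sides of \eqref{mean} vanish, and the only remaining equation is $U_3-U_2=-(A-C,0)\cdot\tau_2/\gamma^2$.

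The second equation in \eqref{contact} is linear in $A$. The coefficient of $A$ is $p-(h+e)a/N$, which is negative because $a>3p$ and $h+e>N/3$. So the equations determine in turn $\alpha$, $C$, $A$, $\eta(t_2)$ and the $U_i$. Notice the following two facts.

\begin{itemize}
\item The positions, the translational velocities, the normals, and the values of $\varrho$ (namely $B/\cos\alpha$ for rails and $0$ for diagonals) do not depend on $\sigma$.
\item They extend holomorphically in $(B,\eps)$ to a connected open neighborhood $\mathcal U$ of $\C\times\{0\}$ in $\C^2$. At $\eps=0$ we have $C=0$, and $A$ is a positive constant. The normal relative velocities are then $-A$ and $-A/2$, and we take $\mathcal U$ so small that they do not vanish on it.
\end{itemize}

\begin{proposition}\label{orbit}
For real $B$ and $\eps>0$ small enough, the travelling wave is a periodic orbit of the gas. All its collisions are transversal, and no two occur at the same time.
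\end{proposition}

\begin{proof}
Modulo $1$, the times of the three types of collision are $m/2$, $1/2$ and $-m/2$, which are distinct and nonzero. As $\gcd(h,N)=1$, each unit time interval contains exactly one collision of each type. It remains to show that the gaps are positive between the prescribed collisions. By transversality and continuity it suffices to do this for $B=\eps=0$.

In that case $\eta$ is constant and $x+V$ is $0$ or $A$. Starting from a collision of a given pair, plot for each of the two discs the point (time spent at speed $0$, time spent at speed $A$). The gap vanishes only when the two points coincide. Between consecutive collisions of the pair, the points follow the polygonal paths below, all of which begin at $(0,0)$:
\[
\begin{array}{lll}
1\to3:&L:&(q,0),(q,p)\\
&R:&(0,p),(q,p)\\[2pt]
3\to1:&L:&(m,0),(m,p),(m+q,p),(m+q,n+p)\\
&R:&(0,n),(q,n),(q,n+p),(m+q,n+p)\\[2pt]
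2\to2:&L:&(q,0),(q,n),(2q,n),(2q,n+p),(b,n+p),(b,a)\\
&R:&(0,p),(m,p),(m,2p),(m+q,2p),(m+q,a),(b,a).
\end{array}
\]
The paths of the first pair meet only at their ends. The same holds for the second pair because $p<n$, and for the third because $m<q$ and $n<2p$.
\end{proof}

\section{Symmetries and time reversibility}\label{sec:symmetry}

Let $\phi^t$ be the flow, and let $w\in\R^{5N}$ be the state of the wave at time $0$. Choose $k$ with $kh\equiv1\pmod N$; it is odd. Let $\Theta$ assign to disc $j$ the coordinates of disc $j+k$. This is a glide reflection combined with a relabeling, so it commutes with the flow. The map
\[
\Psi=\Theta\circ\phi^1
\]
fixes $w$ and is analytic near $w$. Reflection in a vertical line, combined with reversal of all velocities, is the linear involution
\[
G:(\xi_j,\eta_j,x_j,y_j,u_j)_j\longmapsto(-\xi_{-j},\eta_{-j},x_{-j},-y_{-j},u_{-j})_j .
\]
It satisfies $Gw=w$, $G\phi^tG=\phi^{-t}$ and $G\Theta G=\Theta^{-1}$.

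We remove translations and total momentum by restricting to the invariant subspace
\[
\mathcal V=\Big\{\textstyle\sum\xi_j=\sum x_j=\sum(-1)^j\eta_j=\sum(-1)^jy_j=0\Big\}.
\]
The point $w$ lies in $\mathcal V$. Indeed, the first and last sums vanish by oddness, and the second is a conserved quantity with mean zero. The third is therefore constant in time, and it changes sign under $\Psi$. Uniform translations and boosts span a complement of $\mathcal V$, on which $d\Psi$ has eigenvalues $1,1,-1,-1$.

The direction of the flow at $w$ is reversed by $G$. Hence there is a linear form, odd under $G$, whose kernel $\Sigma\subset\mathcal V$ is transversal to the flow at $w$. It contains all fixed points of $G$ in $\mathcal V$. Define the \emph{return map} $F=\Theta\circ\phi^{t}$ on $\Sigma$ near $w$, where $t$ is the time close to $1$ for which the image lies in $\Sigma$. Then $F$ is analytic, $GFG=F^{-1}$, and $F^N$ is the usual Poincar\'e map of the periodic orbit.

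We may vary $B$ and $m$, and multiply all velocities by a factor close to $1$. This produces an analytic family $\mathcal Y\subset\Sigma$ of common fixed points of $F$ and $G$. It is a three-dimensional manifold, because the three parameters are recovered analytically from the times of the first two collisions of disc $0$ and its vertical velocity between them. So $1$ is an eigenvalue of $dF_w$ of multiplicity at least $3$. The direction of the flow gives $d\Psi_w$ one more eigenvalue $1$, and we may write
\begin{equation}\label{chi}
\mathcal D(\lambda):=\det(\lambda-d\Psi_w)=(\lambda-1)^6(\lambda+1)^2\chi(\lambda),\qquad \deg\chi=2\mu,\quad \mu=\frac{5N-8}2 .
\end{equation}
The roots of $\chi$ are the remaining eigenvalues of $dF_w$. By reversibility they are invariant under $\lambda\mapsto1/\lambda$.

\section{The differential of the return map}\label{sec:differential}

A hat denotes a first variation along the wave. Between collisions the velocity variations are constant and the position variations change linearly. A collision is delayed, and its normal changed, by
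\[
\hat t=-\frac{\nu\cdot\hat\Delta}{\nu\cdot(v_R-v_L)},\qquad \hat\nu=\eps\big(\hat\Delta+(v_R-v_L)\hat t\,\big).
\]
The position variation of each of the two discs jumps by $-(v^+-v)\hat t$. Differentiating \eqref{law} gives
\begin{equation}\label{lin}
\begin{gathered}
\hat s=(\hat v_R-\hat v_L)\cdot\tau-\hat u_L-\hat u_R+(v_R-v_L)\cdot\hat\tau,\qquad \hat\varrho=\hat u_L+\hat u_R+g,\\
\hat v_R^+=\hat v_L+\hat\varrho\tau+\varrho\hat\tau,\qquad \hat v_L^+=\hat v_R-\hat\varrho\tau-\varrho\hat\tau,\qquad \hat u_L^+=\hat u_L+g,\qquad \hat u_R^+=\hat u_R+g,
\end{gathered}
\end{equation}
where $g=\sigma\hat s$. This last relation is the only place where $\sigma$ appears.

Drop that relation, and regard the values $g=(g_1,g_2,g_3)$ at the three types of collision as inputs and $\hat s=(\hat s_1,\hat s_2,\hat s_3)$ as outputs. We call this the \emph{open system}. One step of it has the form $\hat w\mapsto M_0\hat w+M_1g$, $\hat s=M_2\hat w+M_3g$, where $M_3$ is strictly triangular if the collisions are listed in order of time. Put
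\[
\mathcal D_0(\lambda)=\det(\lambda-M_0),\qquad H(\lambda)=M_2(\lambda-M_0)^{-1}M_1+M_3 .
\]
Schur's formula for block determinants gives the following.

\begin{proposition}\label{schur}
We have $\mathcal D=\mathcal D_0\det(I-\sigma H)$, where $\mathcal D_0$ and the $3\times3$ matrix $H$ do not depend on $\sigma$. The coefficients of the monic polynomial $\chi$ are holomorphic in $(B,\eps)\in\mathcal U$ and are polynomials of degree at most $3$ in $\sigma$.
\end{proposition}

By the identity theorem, \eqref{chi} and the symmetry $\lambda\mapsto1/\lambda$ hold for all $(B,\eps,\sigma)\in\mathcal U\times\C$.

Up to conjugation by a diagonal matrix, $H$ is computed as follows. Apply the input $g_k\lambda^t$ at each collision of type $k$, where $t$ is its time. Find the solution in which the variation of each disc is $\lambda^t$ times a function of its phase, and read off the outputs $\hat s_k\lambda^t$. A quantity carried unchanged along an arc of duration $l$ then acquires the factor $z^l$, where $z=1/\lambda$. A further diagonal conjugation formally postpones type $1$ by $p$ and advances type $3$ by $p$. It replaces the factors of the arcs $1,\dots,6$ by
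\begin{equation}\label{delays}
X,\quad1,\quad E,\quad z^a,\quad E,\quad 1,\qquad\text{where } X=z^h,\ E=z^e .
\end{equation}
Notice that $z^a=X^2/E$, $z^b=XE^2$ and $z^N=X^3E$.

Some quantities stay with their disc at a collision. They travel around the \emph{ring} formed by all six arcs, which has length $N$. Others are exchanged between $L$ and $R$. They travel around the \emph{fast loop} of arcs $6,4,2$, of length $a$, or the \emph{slow loop} of arcs $3,1,5$, of length $b$. An exchanged vertical component changes sign once in each circuit, at the diagonal collision. Set
\[
P_0=(\lambda^N-1)(\lambda^a-1)(\lambda^b-1),\qquad Q_0=(\lambda^N-1)(\lambda^{2a}-1)(\lambda^{2b}-1).
\]
By \eqref{arith}, the three factors of each product have no common roots, in pairs, other than $\pm1$.

Suppose that $B=0$. Then $\varrho=0$ and the impulses are horizontal. The open system with $g=0$ is triangular in the order $\hat u$, $(\hat x,\hat y)$, $\hat\eta$, $\hat\xi$. In its diagonal blocks $\hat u$ and $\hat\eta$ travel around the ring, while $\hat x$, $\hat y$ and $\hat\xi$ travel around the two loops. Therefore
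\begin{equation}\label{D0}
\mathcal D_0=P_0Q_0\qquad\text{if }B=0 .
\end{equation}

\section{The spectrum in the flat limit}\label{sec:flat}

In this section $\eps=0$, so $\hat\tau=0$. The velocity variations then evolve independently of the positions, by a map that does not depend on $B$. When they vanish, the position variations evolve by a map that does not depend on $\sigma$. Hence
\[
\mathcal D=P(\lambda,B)\,Q(\lambda,\sigma),\qquad P(\lambda,0)=P_0,\qquad Q(\lambda,0)=Q_0 .
\]

\subsection*{Positions}

At a rail collision $A\hat t=\hat\xi_R-\hat\xi_L$, and the values of $\hat\xi$ are exchanged. The variable $\hat\eta$ jumps by $-B\hat t_1$ at $1R$, by $B\hat t_1$ at $1L$, by $B\hat t_3$ at $3R$, and by $-B\hat t_3$ at $3L$. At a diagonal collision put $Y=\hat\eta_L+\hat\eta_R$. Then $A\hat t=\hat\xi_R-\hat\xi_L+\sqrt3Y$, the variable $\hat\eta$ does not jump, and
\[
\hat\xi_R^+=\hat\xi_L-\sqrt3Y,\qquad \hat\xi_L^+=\hat\xi_R+\sqrt3Y .
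\]
If $Y$ is treated as an input in the last two equations, the system is triangular, with characteristic polynomial $P_0$. Following the two loops with the factors \eqref{delays}, we find
\[
A\hat t_1=\sqrt3Y\Big(\frac{XE}{1-z^b}+\frac{z^a}{1-z^a}\Big),\qquad A\hat t_3=\sqrt3Y\Big(\frac{E}{1-z^b}+\frac1{1-z^a}\Big).
\]
Following the ring, we find that the resulting value of $\hat\eta_L+\hat\eta_R$ is
\[
\frac{B}{1-z^N}\Big[(E+XE-1-X^2E)\,\hat t_1+(X^2+X^3-X-X^3E)\,\hat t_3\Big].
\]
On expanding, this equals $-\beta\lambda^NZY/P_0$, where $\beta=\sqrt3B/A$ and
\begin{equation}\label{Z}
Z=(E-E^{-1})\big(4-XE-X^{-1}E^{-1}-X^2-X^{-2}\big)+2(X-X^{-1})\big(E+E^{-1}-X-X^{-1}\big).
\end{equation}
By Schur's formula again,
\[
P=P_0+\beta\lambda^NZ .
\]

We regard $Z$ as a Laurent polynomial in $z$. It is odd under $z\mapsto1/z$, and its extreme terms are $-z^{N-h}$ and $z^{h-N}$. We record some of its values. With $c=X+X^{-1}$ and $c'=E+E^{-1}$, substitution in \eqref{Z} gives
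\begin{equation}\label{values}
\begin{array}{ll}
z^a=1:&Z=-(X-X^{-1})^3(c^2+c-1),\\
z^b=1:&Z=-(E-E^{-1})(c'-1)(c'-2)(c'^2+c'-1),\\
z^N=1:&Z=2(X-X^{-1})^3(c^2+c-1),\\
E=1:&Z=2(X-X^{-1})(2-c),\\
E=X:&Z=-2(X-X^{-1})^3 .
\end{array}
\end{equation}
Here $c^2+c-1=X^{-2}(X^5-1)/(X-1)$. Moreover,
\begin{equation}\label{cubic}
\begin{array}{ll}
Z=-2(2h^3+5h^2e+e^3)\,t^3+O(t^5)&\text{for } z=\exp t,\\
Z=2(e^3+4he^2+5h^2e-2h^3)\,t^3+O(t^5)&\text{for } z=-\exp t .
\end{array}
\end{equation}
Neither coefficient vanishes, since $h>1$ is prime to $2e$. Thus $Z_1=Z/(z-z^{-1})^3$ is a Laurent polynomial with integer coefficients and $Z_1(\pm1)\ne0$. In particular $P=(\lambda-1)^3(\lambda+1)\tilde P$ for a polynomial $\tilde P$.

\begin{lemma}\label{position}
The polynomial $\tilde P(\lambda,B)$ is irreducible, and no number is a root of it for more than one value of $B$. A suitable loop in the complex $B$-plane exchanges two reciprocal roots of $\tilde P$ and returns every other root to itself.
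\end{lemma}

\begin{proof}
Write $\tilde P=\tilde P_0+\beta\tilde P_1$. By \eqref{arith} and the first three lines of \eqref{values}, $Z$ does not vanish at any root of $P_0$ other than $\pm1$. (The factor $c'-1$ vanishes only if $E$ has order $6$, whereas $b$ is odd.) Also $\tilde P_0(\pm1)\neq0$. So $\tilde P_0$ and $\tilde P_1$ are coprime, which proves the first sentence.

We claim that $Z_1$ has only simple zeros in $\C\setminus\{0\}$. Otherwise $Z_1$ is divisible by the square of a nonconstant monic $\psi\in\Z[z]$ with $\psi(0)=\pm1$. A root of $\psi$ modulo $2$ lifts to a root of unity $\zeta$ of odd order. Thus $\psi(\zeta)\in\mathfrak p$ and $Z_1(\zeta)\in\mathfrak p^2$ for a prime $\mathfrak p$ of $\Z[\zeta]$ above $2$. Recall that $2\notin\mathfrak p^2$, and that distinct powers of $\zeta$ remain distinct modulo $\mathfrak p$.

Suppose that $\zeta\neq1$. Modulo $2$, $Z$ is a monomial times $(E^2-1)(X^3E-1)(X-E)$. So at $z=\zeta$ we are in one of the last three cases of \eqref{values}. In each of them $X\ne1$, by \eqref{arith}, and $X^5\neq1$ if $z^N=1$. Hence $Z(\zeta)$ is $2$ times a $\mathfrak p$-adic unit, a contradiction.

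Suppose that $\zeta=1$, and write $e=h+2k$. By \eqref{cubic},
\[
-Z_1(1)=\tfrac14(2h^3+5h^2e+e^3)=2h^3+4h^2k+3hk^2+2k^3 .
\]
This is odd if $k$ is odd, and is $2$ modulo $4$ if $k$ is even. It is never divisible by $4$, and the claim follows.

The roots of $\tilde P$ are the solutions of $-\tilde P_0/\tilde P_1=\beta$. This rational function has poles of order $h$ at $0$ and $\infty$, a double pole at $-1$, and otherwise simple poles. A large circle in the $B$-plane therefore permutes the roots by two $h$-cycles and the transposition of the two roots near $-1$. Those two roots are reciprocal. As $h$ is odd, running through the circle $h$ times gives the required loop.
\end{proof}

\subsection*{Velocities}

Since $P$ generically has the roots $1$ and $-1$ with multiplicities $3$ and $1$, equation \eqref{chi} shows that $Q=(\lambda-1)^3(\lambda+1)\tilde Q$ for a polynomial $\tilde Q$. Thus
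\begin{equation}\label{product}
\chi=\tilde P\tilde Q\qquad\text{at }\eps=0 .
\end{equation}

\begin{lemma}\label{velocity}
We have $Q=Q_c(\lambda)Q_1(\lambda,\sigma)$, where $Q_1$ is irreducible and of degree $3$ in $\sigma$, and all roots of $Q_c$ are $N$th roots of unity. For all but finitely many $\sigma$, the roots of $\tilde Q$ are simple and different from $\pm1$.
\end{lemma}

\begin{proof}
We have $Q=Q_0\det(I-\sigma H)$. Let $Q_c$ be the monic greatest common divisor of the coefficients of $Q$, viewed as a polynomial in $\sigma$.

\emph{Irreducibility.} By Gauss's lemma it suffices to show that the $3\times3$ matrix $H$ has no eigenvalue in the field $\C(\lambda)$. Let $\lambda\to+\infty$, and use the true durations of the arcs. Each entry of $H$ is a sum over paths of consecutive arcs, a path of duration $l$ contributing a multiple of $\lambda^{-l}$. Every path visits the types in the cyclic order $1,2,3$. By \eqref{durations}, the shortest arcs from $3$ to $1$, from $1$ to $2$, and from $2$ to $3$ are the arcs $1$, $2$ and $6$, whose total duration is $h$.

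A unit input leaves the disc on these three arcs with
\[
(\hat x,\hat y,\hat u)=(0,-1,1),\qquad(0,1,1),\qquad(\tfrac{\sqrt3}2,-\tfrac12,-1),
\]
respectively. Its contribution to $\hat s$ at the next collision is $-2$, $-\frac32$, $\frac32$. Every closed path has duration at least $h$. It follows that $\tr H$ and the sum of the principal $2\times2$ minors are $O(\lambda^{-h})$, while $\det H\sim\frac92\lambda^{-h}$. So every eigenvalue has modulus of order $\lambda^{-h/3}$. Since $3\nmid h$, none is a rational function.

\emph{The factor $Q_c$.} It divides both $Q_0$ and $Q_0\tr H$. Define matrices $K^u$ and $K^v$, for the open system, by
\[
\hat\varrho=K^ug,\qquad (\hat v_L-\hat v_R)\cdot\tau+\hat\varrho=K^v\hat\varrho .
\]
The first involves only the ring, and the second only the loops. By \eqref{lin}, $H=I-K^vK^u$. With the factors \eqref{delays}, the matrix $(1-z^N)K^u$ has entries in $\Z[z]$. Its diagonal entry for type $2$, at which the spins enter with opposite signs, is
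\[
\kappa=1+z^N-z^h-z^{N-h}=(1-z^h)(1-z^{N-h}).
\]

Let $\lambda_0$ be an eigenvalue of a loop of length $l$. Let $f_k$ be the contribution of the corresponding eigenmode, of modulus one, to $(\hat v_L-\hat v_R)\cdot\tau$ at type $k$. By \eqref{lin}, $\hat\varrho$ enters the loop through the same vectors $\pm\tau$ with which the loop is read. So this mode contributes to $K^v$ the polar part $ff^*/(l(1-\lambda_0z))$. For a horizontal mode, only $f_2$ is nonzero. For a vertical mode, $f_1$, $2f_2$ and $f_3$ are roots of unity.

Suppose that $\lambda_0\neq\pm1$. Then $\lambda_0$ is a simple root of $Q_0$, and $K^u$ is regular there. We have $z=\pm\zeta$, where $\zeta\ne1$ has order dividing $a$ or $b$. Now $N-h\equiv4h\pmod a$ and $N-h\equiv-3e\pmod b$, so $h$ and $N-h$ are prime to $ab$. Therefore $\kappa$ is a unit at every prime above $2$. For a horizontal mode this gives $f^*K^uf\neq0$ at once. For a vertical mode the same conclusion follows from
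\[
4(1-z^N)f^*K^uf\equiv\kappa\pmod 2 .
\]
Hence $\tr H$ has a pole at $\lambda_0$, and $Q_c(\lambda_0)\ne0$.

At $\lambda_0=-1$ the polynomial $Q_0$ has a triple root, coming from the ring and from the vertical modes $f$, $f'$ of the two loops. The polar part of $K^u$ is $f''f''^*/(N(1+z))$, where $f''$ has entries $\pm2$ because $h$ is odd. The vectors $f$ and $f'$ have the form $(\pm1,\pm\frac12,\pm1)$, so $f^*f''$ and $f'^*f''$ are odd integers. Thus $\tr H$ has a double pole, with coefficient $-(|f^*f''|^2/a+|f'^*f''|^2/b)/N\neq0$. So $-1$ is at most a simple root of $Q_c$.

Finally, $1$ is a triple root of $Q_0$, and the other $N$th roots of unity, apart from $-1$, are simple roots of $Q_0$. The last assertion of the lemma now follows from the irreducibility of $Q_1$.
\end{proof}

\section{Linear stability in the presence of curvature}\label{sec:curvature}

The flat limit leaves open the possibility that $N$th roots of unity are eigenvalues for all values of the parameters. Curvature removes these resonances.

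\begin{lemma}\label{coupling}
The parameter $m$ can be chosen so that the following holds. If $\lambda_0\ne\pm1$ is an $N$th root of unity, $B=0$, and $\eps\neq0$ is small, then $\mathcal D(\lambda_0)$ is not identically zero as a function of $\sigma$.
\end{lemma}

\begin{proof}
By \eqref{D0}, $\lambda_0$ is a double root of $\mathcal D_0$. So it suffices to show that $\tr H$ has a double pole there. When $B=0$ we have $v_R-v_L=(-A,0)$ before every collision, and the last term of $\hat s$ in \eqref{lin} is $\eps A$ times the vertical component of $\hat\Delta$. A double pole can therefore arise in only one way: the input resonates with $\hat u$, which drives $\hat y$, which in turn resonates with $\hat\eta$.

Put $\omega=\lambda_0^h$. Then $\omega\ne\pm1$ and $\omega^5\neq-1$. The two resonant modes are $\hat u_j=\omega^j$ and $\hat\eta_j=\omega^j$. At the collisions in which $L$ is disc $0$, the first gives $\hat u_L+\hat u_R$ the values $f$, and the second gives $\hat s$ the values $\eps Af'$, where
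\[
f=(1+\omega^2,\ 1-\omega,\ 1+\omega^2),\qquad f'=(\omega^2-1,\ -1-\omega,\ \omega^2-1).
\]
Let $\langle\hat y\rangle$ be the time average, on disc $0$, of the periodic vertical velocity driven by the first mode. Up to a nonzero factor, the coefficient of the double pole of $\tr H$ is $\eps A\langle\hat y\rangle f^*f'$. We have
\[
f^*f'=(\omega-\omega^{-1})\big(2(\omega+\omega^{-1})-1\big)\neq0,
\]
because $1/2$ is not an algebraic integer.

By continuity it is enough to show that $\langle\hat y\rangle\neq0$ at $\eps=0$. Let $Y_i$ be the value of $\hat y$ on arc $i$ of disc $0$. On disc $j$ the value is $\omega^jY_i$. By \eqref{lin},
\[
Y_4=\omega^2Y_2-(1+\omega^2),\qquad Y_6=\omega^2Y_4-(1+\omega^2),\qquad Y_2=-\omega Y_6-\tfrac12(1-\omega).
\]
The triple $(Y_3,Y_1,Y_5)$ satisfies the same equations as $(Y_2,Y_4,Y_6)$. They have a unique solution, and it satisfies
\[
Y_2=\frac{\omega(1+\omega^2)^2-\frac12(1-\omega)}{1+\omega^5},\qquad Y_2-2Y_4+Y_6=\frac{(1-\omega^2)(1+\omega)^3}{2(1+\omega^5)}\neq0 .
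\]
Now
\[
N\langle\hat y\rangle=(p+q)(Y_2+Y_6)+(m+n)Y_4=(h+e-m)(Y_2+Y_6)+(h-e+2m)Y_4
\]
is a nonconstant affine function of $m$. So only finitely many values of $m$ have to be avoided.
\end{proof}

From now on $m$ is fixed as in Lemma \ref{coupling}. By \eqref{product} and Lemmas \ref{position} and \ref{velocity}, the discriminant of $\chi$ is not identically zero. Let $\Omega\subset\mathcal U\times\C$ be the connected open set where it does not vanish. Near each point of $\Omega$ the roots of $\chi$ can be written as $\exp(\pm i\theta_1),\dots,\exp(\pm i\theta_\mu)$, with $\theta_j$ holomorphic. Continuation along a loop permutes the $\theta_j$, up to signs and multiples of $2\pi$.

\begin{proposition}\label{transitive}
Continuation along loops in $\Omega$ permutes the roots of $\chi$ transitively.
\end{proposition}

\begin{proof}
Otherwise $\chi=\chi_1\chi_2$, where the factors are monic, of positive degree, and have coefficients holomorphic on $\Omega$. The roots are locally bounded on $\mathcal U\times\C$ and grow at most polynomially in $\sigma$. Hence the coefficients extend holomorphically to $\mathcal U\times\C$ and are polynomials in $\sigma$.

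At $B=\eps=0$ the irreducible polynomial $Q_1$ divides one of the factors, say $\chi_1$. That factor then has degree at least $3$ in $\sigma$. By Proposition \ref{schur}, $\chi_2$ does not depend on $\sigma$.

At $B=0$ the polynomial $\chi_2$ divides $P_0Q_0$, by \eqref{D0}, so it does not depend on $\eps$ near $\eps=0$. By Lemma \ref{coupling} it has no $N$th root of unity other than $\pm1$ as a root. It does not vanish at $\pm1$ either, by \eqref{product} and Lemma \ref{velocity}. So at $B=\eps=0$ no $N$th root of unity is a root of $\chi_2$.

At $\eps=0$, on the other hand, $\chi_2$ divides $\tilde PQ_c$. Since $\tilde P$ is irreducible, either $\chi_2$ is divisible by $\tilde P$ or it divides $Q_c$. In both cases it has an $N$th root of unity as a root at $B=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{wronskian}
The Wronskian $W=\det\big(\partial_B^k\theta_j\big)_{1\le j,k\le\mu}$ is not identically zero.
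\end{proposition}

\begin{proof}
Consider the infinite columns $(\partial_B^k\theta_j)_{k\ge1}$, for $j=1,\dots,\mu$. Call a column \emph{dependent} if it is a linear combination of the others with coefficients that are meromorphic germs. This property is expressed by the vanishing and nonvanishing of minors, so it is preserved by analytic continuation. By Proposition \ref{transitive}, either all the columns are dependent or none is.

Suppose that $W\equiv0$. Analytic functions of one variable with zero Wronskian are linearly dependent. So for each $(\eps,\sigma)$ the functions $\partial_B\theta_j$ of $B$ are linearly dependent, the columns have rank less than $\mu$, and all of them are dependent.

Take $\eps=0$, and take $\sigma$ outside the finite set of Lemma \ref{velocity}. The loop of Lemma \ref{position} lies in $\Omega$ if its radius is large. It changes the sign of one frequency, say $\theta_1$, and fixes the others, modulo $2\pi$. The same is true for all nearby $(\eps,\sigma)$. Evaluate the dependence of the first column at a generic point near the base of the loop. For that $(\eps,\sigma)$ we obtain constants $c_j$ such that
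\[
\partial_B\theta_1=\sum_{j>1}c_j\,\partial_B\theta_j
\]
identically in $B$. Continuation along the loop changes the sign of the left side only, so $\partial_B\theta_1\equiv0$. This is impossible, since $\exp(i\theta_1)$ does not return to its initial value.
\end{proof}

\begin{theorem}\label{elliptic}
For all but finitely many $\sigma\in[\frac12,1)$ there are a real number $B_0$ and $\eps_0>0$ with the following property. For $0<\eps<\eps_0$, the wave with $B=B_0$ is a periodic orbit of the gas, and the roots of $\chi$ are simple, of modulus one, and different from $\pm1$. Moreover $1,\theta_1,\dots,\theta_\mu$ are linearly independent functions of $B$ near $B_0$.
\end{theorem}

\begin{proof}
The function $W^2$ is single-valued on $\Omega$. By implicit differentiation of $\chi=0$, its product with a sufficiently high power of the discriminant is locally bounded on $\mathcal U\times\C$ and has polynomial growth in $\sigma$. This product is therefore holomorphic on $\mathcal U\times\C$ and polynomial in $\sigma$. By Proposition \ref{wronskian} it has the form
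\[
\eps^k\big(W_k(B,\sigma)+O(\eps)\big),
\]
where $W_k\not\equiv0$ is entire in $B$ and polynomial in $\sigma$. We exclude the finitely many $\sigma$ for which $W_k(\cdot,\sigma)\equiv0$, together with those excluded in Lemma \ref{velocity}.

At $\eps=0$ the velocity variations are transformed by a map that is orthogonal for the energy. So the roots of $\tilde Q$ lie on the unit circle, and they are simple. The roots of $\tilde P$ at $B=0$ are also simple and on the unit circle. For real $B$ they are invariant under $\lambda\mapsto1/\bar\lambda$, so they remain on the circle while $B$ is small. By Lemma \ref{position}, they meet the roots of $\tilde Q$ for only finitely many $B$.

Choose a small real $B_0$ that avoids these values, satisfies $W_k(B_0,\sigma)\ne0$, and is covered by Proposition \ref{orbit}. At $\eps=0$ the roots of $\chi$ are then simple, of modulus one, and different from $\pm1$. The symmetry $\lambda\mapsto1/\bar\lambda$ preserves these properties for small $\eps>0$. For such $\eps$ we also have $W\neq0$ at $B_0$, which gives the linear independence.
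\end{proof}

\section{Invariant tori}\label{sec:tori}

We use the following case of Sevryuk's KAM theorem for reversible diffeomorphisms under R\"ussmann's nondegeneracy condition \cite{Se}; see also \cite{BHS}. The numbers of angles and of actions need not be equal.

\begin{theorem}[Sevryuk]\label{kam}
Let $\mathcal B\subset\R^l$ be a closed ball. Let $\theta=(\theta_1,\dots,\theta_\mu)$ be real analytic near $\mathcal B$, with $1,\theta_1,\dots,\theta_\mu$ linearly independent. Consider real analytic maps
\[
(\varphi,I)\longmapsto\big(\varphi+\theta(I)+f_1(\varphi,I),\ I+f_2(\varphi,I)\big),\qquad \varphi\in\mathbb T^\mu,
\]
that are reversible with respect to $(\varphi,I)\mapsto(-\varphi,I)$, where $f_1,f_2$ are holomorphic on a fixed complex neighborhood of $\mathbb T^\mu\times\mathcal B$. If $f_1,f_2$ are uniformly small enough there, the map has invariant analytic $\mu$-tori on which it is analytically conjugate to Diophantine rotations. The measure of the part of $\mathbb T^\mu\times\mathcal B$ not covered by these tori tends to zero with $\sup(|f_1|+|f_2|)$.
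\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\sigma$, $B_0$ and $\eps$ as in Theorem \ref{elliptic}. At each point $w'$ of the fixed manifold $\mathcal Y$ close to $w$, the differential of $F$ is the identity on the tangent space of $\mathcal Y$. Its other eigenvalues $\exp(\pm i\theta_j(w'))$ are simple. The involution $G$ exchanges the eigenlines of conjugate eigenvalues. So we can choose eigenvectors $\mathbf e_j(w')$ for $\exp(i\theta_j)$, analytic in $w'$, with $G\mathbf e_j=\bar{\mathbf e}_j$. The map
\[
(w',\zeta)\longmapsto w'+\operatorname{Re}\sum_j\zeta_j\mathbf e_j(w'),\qquad \zeta\in\C^\mu,
\]
gives real analytic coordinates on $\Sigma$ near $w$. In these coordinates
\[
G(w',\zeta)=(w',\bar\zeta),\qquad F(w',\zeta)=\Big(w'+O(|\zeta|^2),\ \big(\exp(i\theta_j(w'))\,\zeta_j\big)_j+O(|\zeta|^2)\Big).
\]

Put $\zeta_j=\delta\rho_j\exp(i\varphi_j)$, with $\delta$ small and $\rho_j$ near $1$, and let $I=(w',\rho)$. Then $G$ becomes $(\varphi,I)\mapsto(-\varphi,I)$, and $F$ becomes
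\[
(\varphi,I)\longmapsto\big(\varphi+\theta(w')+O(\delta),\ I+O(\delta)\big),
\]
uniformly on a complex neighborhood that does not depend on $\delta$. The independence hypothesis of Theorem \ref{kam} holds by Theorem \ref{elliptic}, since $B$ is one of the coordinates on $\mathcal Y$. Hence every neighborhood of $w$ in $\Sigma$ contains a set of positive measure made of invariant tori of $F$.

These tori are invariant under the Poincar\'e map $F^N$. Under the flow they sweep out invariant tori of dimension $\mu+1=(5N-6)/2$, which fill a set of positive measure in $\mathcal V$. The flow on each of them is a suspension of a Diophantine rotation with analytic return time, so it is quasi-periodic. In particular each torus lies in one energy level. By Fubini's theorem, some level close to that of $w$ contains a set of positive Liouville measure made of such tori. Rescaling the velocities carries this set to any other level.

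It remains to pass from the cylinder to the torus. The discs stay in a band of width $(2+\sqrt3)r+O(1)$, where $r=1/(2\eps)$ in our units. The closed geodesic has an embedded tubular neighborhood of width $S/\ell\ge4\ell/N>4r$. After decreasing $\eps_0$ we may assume that the band fits inside it. The motions just found are then motions of the gas on the torus, and $\mathcal V$ gives local coordinates on the phase space with zero momentum modulo translations. We have obtained invariant sets of positive measure in arbitrarily small neighborhoods of a periodic orbit, so the gas is not ergodic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
Exclude the union of the finite exceptional sets over all admissible $N$. If $\mathbf v_1,\mathbf v_2$ is a basis of the lattice of the torus, the primitive vectors $\mathbf v_1+k\mathbf v_2$ have lengths that tend to infinity, with consecutive ratios tending to $1$. So for large admissible $N$ we can choose simple closed geodesics of length $\ell_N$ with $4\ell_N^2\le NS$ and $\pi\ell_N^2/(NS)\to\rho$. Choose $r_N$ in the interval given by Theorem \ref{main}, with $Nr_N/\ell_N\to1$. The packing fraction $\pi Nr_N^2/S$ then tends to $\rho$.
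\end{proof}

\end{document}
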